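\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,latexsym}

\title{A short construction of constant mean curvature tubes \\ about a minimal submanifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\frakJ}{{\mathfrak J}}

\begin{document}

\maketitle

\section{Introduction}

The mean curvature $H$ of a hypersurface $S$ in a Riemannian manifold
$(M^{m+1},g)$ is the average of its $m$ principal curvatures, with the
sign for which small spheres have $H>0$. When $S$ bounds a region, the
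equation $H\equiv H_0$ says that $S$ is a critical point of
\[
\mbox{Area} - m\,H_0\,\mbox{Vol}.
\]
We use this functional to give a short construction of constant mean
curvature hypersurfaces which condense along a minimal submanifold $K$
as $H_0\to\infty$.

\medskip

Ye \cite{Ye} found such families about a nondegenerate critical point of
the scalar curvature, and Mazzeo and Pacard \cite{MP} found them about a
nondegenerate closed geodesic. The case where $K$ has arbitrary dimension
is due to Mahmoudi, Mazzeo and Pacard \cite{MMP}, whose method was later
adapted to free boundary problems by Fall and Mahmoudi \cite{FM}. We know
of no other proof of the theorem of \cite{MMP}.

\medskip

To state it, let $K^k$ be a closed minimal submanifold of $M$, possibly
immersed, with $1\le k\le m-1$, and let $n:=m+1-k\ge 2$ be its
codimension. It is called nondegenerate if its Jacobi operator $\frakJ$
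has trivial kernel. Let $X:=SNK$ be the unit sphere bundle of the normal
bundle $NK$. Given a function $w$ on $X$ and a section $\Phi$ of $NK$, put
\[
S_\rho(w,\Phi):=\big\{\exp_y\big(\Phi(y)+\rho\,(1+w(y,\theta))\,\theta\big)
\ :\ (y,\theta)\in X\big\}.
\]
Thus $S_\rho(0,0)$ is the geodesic tube of radius $\rho$.

\begin{theorem}[Mahmoudi, Mazzeo, Pacard]
If $K$ is nondegenerate, one can find disjoint nonempty intervals
$I_i=(\rho_i^-,\rho_i^+)$, $i\in{\mathbb N}$, with $\rho_i^\pm\to0$, and
for each $\rho\in I:=\cup_i I_i$ a smooth hypersurface
$S_\rho=S_\rho(w,\Phi)$, such that
\[
H(S_\rho)\equiv\frac{n-1}{m}\,\rho^{-1},\qquad
\|w\|_{\calC^2}+\|\Phi\|_{\calC^2}\le C\rho^2 .
\]
In addition:
\begin{itemize}
\item[(i)] For every $q\ge2$, the set $(0,\rho)\setminus I$ has measure at
most $c_q\,\rho^q$.
\item[(ii)] If $K$ is embedded, then so is $S_\rho$, and each family
$\{S_\rho\}_{\rho\in I_i}$ foliates an open set.
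\item[(iii)] The index of $S_\rho$ is at least $c\,\rho^{-k}$.
\item[(iv)] As $\rho\to0$ in $I$, the area element and the shape operator
of $S_\rho$ satisfy $\rho^{1-n}dA\to dX$ and
$\rho^2|A_{S_\rho}|^2\to n-1$, uniformly on $X$.
\end{itemize}
\label{th:main}
\end{theorem}

The first assertion is Theorem 1.1 in the arXiv version of \cite{MMP}.
Items (i)--(iv) cover the complements stated in its introduction; (iv)
gives the weak limits of the area and curvature densities.

\medskip

We keep the parametrization by $(w,\Phi)$ of \cite{MP}, \cite{MMP}. We
also keep the general plan of \cite{MMP}, which goes back to Malchiodi and
Montenegro \cite{MM} (see also \cite{PPS}): solve the equation to high
order, discard the radii at which the linearization is nearly singular,
and apply the contraction principle. The two long parts of that proof are
replaced as follows.

First, we never expand the mean curvature, the second fundamental form or
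the connection. After rescaling, the functional above is the integral of an
explicit first order Lagrangian which is smooth up to $\rho=0$, and we
need only its Taylor polynomial of degree two. The curvature terms in this
polynomial do not have to be computed, since their average over a fibre is
visibly the second variation of the volume of $K$. The linearized operator
is a Hessian, so it is symmetric from the start.

Second, we do not study eigenfunctions. In \cite{MMP} those with small
eigenvalue are localized, the small eigenvalues are differentiated by
Kato's formula, and the spectral flow is estimated. Here we rescale the
unknown by $\rho^{B/2}$, where $B$ is a fixed involution. This makes the
whole Hessian increasing in $\rho$, and the min--max principle does the
rest.

\medskip

These devices have relatives elsewhere. Pacard and Xu \cite{PX} use the
same functional to handle the translations of small spheres. Min--max
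comparison is applied to a resonance problem in \cite{PKWY}. Our
monotonicity inequality is in the spirit of Mourre's positive commutators
\cite{Mou}, and changing signs to make an indefinite form positive is
known as $T$-coercivity \cite{BCZ}. No result of these papers, or of
\cite{MMP}, is used in the proof.

\medskip

The little we need about the metric is in \S 2. The functional is computed
in \S 3, and a solution to infinite order is found in \S 4. In \S 5 the
linearization is inverted for most radii, and \S 6 concludes. Throughout,
$\rho$ is small, $c$ and $C$ are positive constants independent of $\rho$,
and $\calO(\rho^\infty)$ means $\calO(\rho^q)$ for every $q$.

\section{The metric near $K$}

\subsection{Expansion in the normal bundle}

We pull $g$ back by the normal exponential map, and work in a neighborhood
of the zero section of $NK$. The normal connection $\nabla$ identifies the
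tangent space of $NK$ at $x\in N_yK$ with $T_yK\oplus N_yK=T_yM$. The
pulled back metric is then an inner product $g_x$ on $T_yM$. We write
$\la\cdot,\cdot\ra$ and $|\cdot|$ for $g_0$, and use it to identify
vectors with covectors. Let $\mu(x):=(\det g_x)^{1/2}$, let $|\cdot|_x$
denote the norms induced by $g_x$, and let $A_x$ be the shape operator of
$K$ in the direction $x$.

\begin{lemma}
For a covector $\alpha$ with component $\alpha^T$ in $T_yK$,
\begin{equation}
\begin{split}
\mu(x)&=1+\mu_2(x)+\calO(|x|^3),\\
|\alpha|_x^2&=|\alpha|^2+2\la A_x\alpha^T,\alpha^T\ra+\gamma_x(\alpha)
+\calO(|x|^3)\,|\alpha|^2,
\end{split}
\label{eq:metric}
\end{equation}
where $\mu_2$ is a quadratic form, and $\gamma_x(\alpha)$ is a quadratic
form in each of $x$ and $\alpha$.
\end{lemma}
{\bf Proof:} The differential of $\exp$ at $x$ sends
$\xi+\eta\in T_yK\oplus N_yK$ to $Y(1)$, where $Y$ is the Jacobi field
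along $t\mapsto\exp(tx)$ with $Y(0)=\xi$ and $Y'(0)=\eta-A_x\xi$. Since
$|Y''|\le C|x|^2|Y|$, in a parallel frame we have
$Y(1)=\xi+\eta-A_x\xi+\calO(|x|^2)|\xi+\eta|$. Hence
$g_x=\mbox{Id}-2A_x+\calO(|x|^2)$, with $A_x$ extended by zero on $N_yK$.
Take the determinant and the inverse, and use $\mbox{tr}\,A_x=0$.
\hfill $\Box$

\subsection{The Jacobi operator}

Areas will be computed from the following form of the rule
`volume $=$ base $\times$ height'. If $Z_1,\dots,Z_l$ is a basis of the
common kernel of covectors $\alpha_1,\dots,\alpha_d$, and
$\alpha_i(f_j)=\delta_{ij}$, then
\begin{equation}
|Z_1\wedge\dots\wedge Z_l|_x=
|f_1\wedge\dots\wedge f_d\wedge Z_1\wedge\dots\wedge Z_l|_x\;
|\alpha_1\wedge\dots\wedge\alpha_d|_x .
\label{eq:base}
\end{equation}

Recall \cite{Law} that $\frakJ$ is a self-adjoint operator on $NK$, equal
to $\nabla^*\nabla$ plus a term of order zero, and that
$\int_K\la\frakJ\Phi,\Phi\ra$ is the second derivative at $t=0$ of the
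volume of the graph of $t\Phi$.

\begin{lemma}
If $f_1,\dots,f_n$ denotes an orthonormal basis of $N_yK$, then
\begin{equation}
\int_K\la\frakJ\Phi,\Phi\ra=
\int_K\Big(|\nabla\Phi|^2+2\mu_2(\Phi)+\sum_i\gamma_\Phi(f_i)\Big).
\label{eq:jacobi}
\end{equation}
\end{lemma}
{\bf Proof:} Let $e_a$ be an orthonormal basis of $T_yK$. The graph of
$\Phi$ has tangent vectors $e_a+\nabla_a\Phi$, which are annihilated by
$\alpha_i=f_i-\la\nabla\Phi,f_i\ra$. By (\ref{eq:base}) its volume element
is $\mu(\Phi)\,|\alpha_1\wedge\dots\wedge\alpha_n|_\Phi$. By
(\ref{eq:metric}), the Gram matrix of the $\alpha_i$ differs from the
identity at second order in $(\Phi,\nabla\Phi)$, and its trace is
$n+|\nabla\Phi|^2+\sum_i\gamma_\Phi(f_i)$ up to cubic terms. So the
quadratic part of the volume element is half the integrand on the right of
(\ref{eq:jacobi}). \hfill $\Box$

\section{The energy of perturbed tubes}

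\subsection{Function spaces}

Give the $m$-dimensional manifold $X$ the metric for which the fibres are
unit spheres, orthogonal to the horizontal spaces, and $\pi:X\to K$ is a
Riemannian submersion. We regard a pair $u=(w,\Phi)$ as a section of
$E:=\R\oplus\pi^*NK$. The covariant derivative on $E$ has a horizontal part
$\nabla_K$ and a vertical part $\nabla_S$, and the Laplacian splits
accordingly as $\Delta=\Delta_K+\Delta_S$. In a local orthonormal frame of
$NK$, a horizontal derivative is the sum of a derivative in $y$, an
infinitesimal rotation of the sphere and a matrix independent of $\theta$.
Hence it commutes with $\Delta_S$, and so does $\Delta_K$.

On functions, the eigenvalues of $-\Delta_S$ are $0,\ n-1,\ 2n,\dots$, and
the eigenvalue $n-1$ belongs to the functions which are linear on each
fibre. For $j\ge0$, define
\[
V^j:=\{(w,\Phi)\in H^j(X,E)\ :\ \nabla_S\Phi=0,\quad
w\perp\mbox{linear functions on each fibre}\},
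\]
with the norm $\|u\|_j:=\|(1-\Delta)^{j/2}u\|_{L^2}$, and set
$V^\infty:=\cap_jV^j$. The orthogonal projection $P$ of $L^2(X,E)$ onto
$V^0$ is made of spectral projections of $\Delta_S$, so it commutes with
$\Delta$. In particular it is bounded on each $H^j$, and $V^\infty$ is
dense in $V^j$. We fix an odd integer $s>\frac m2+1$, so that
$V^{s+2}\subset\calC^3$.

\subsection{The Lagrangian}

For small $u=(w,\Phi)\in V^{s+2}$, the hypersurface $S_\rho(w,\Phi)$ is the
image of the embedding
\[
G:X\longrightarrow NK,\qquad G(y,\theta):=\Phi(y)+\rho\,(1+w)\,\theta .
\]
In $NK$ it bounds the region
$\Omega=\{\Phi(y)+\rho\,t\,\theta:0\le t\le1+w\}$. Define
\[
\calE_\rho(u):=\rho^{1-n}\Big(\mbox{Area}\,(\del\Omega)
-\frac{n-1}{\rho}\,\mbox{Vol}\,(\Omega)\Big).
\]
If $e_a$ and $f_i$ are orthonormal bases of $T_yK$ and of
$\theta^\perp\subset N_yK$, then
\[
G_*e_a=e_a+\nabla_a\Phi+\rho\,(\nabla_aw)\,\theta,\qquad
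G_*f_i=\rho\,\big((1+w)f_i+(\nabla_iw)\,\theta\big).
\]
Introduce the variables
\[
z=(w,\sigma,p,\Phi,\Phi'):=D_\rho u:=
(w,\ \nabla_Sw,\ \rho\,\nabla_Kw,\ \Phi,\ \nabla_K\Phi),
\]
and put
\[
x:=\Phi+\rho\,(1+w)\,\theta,\qquad
\nu:=\theta-\frac{\sigma}{1+w},\qquad
\alpha:=\nu-p-\la\Phi',\nu\ra .
\]
Here $\nu\in N_yK$, while $p$ and $\la\Phi',\nu\ra$ lie in $T_yK$. The
covector $\alpha$ annihilates $G_*e_a$ and $G_*f_i$, and
$\alpha(\theta)=1$. By (\ref{eq:base}),
\begin{equation}
dA=\rho^{n-1}(1+w)^{n-1}\mu(x)\,|\alpha|_x\,dX .
\label{eq:area}
\end{equation}
Computing the volume in polar coordinates about $\Phi(y)$, we obtain
$\calE_\rho(u)=\int_X\calL(\rho,D_\rho u)$, where
\begin{equation}
\calL(\rho,z):=(1+w)^{n-1}\mu(x)\,|\alpha|_x
-(n-1)\int_0^{1+w}\mu(\Phi+\rho\,t\,\theta)\,t^{n-1}\,dt .
\label{eq:lag}
\end{equation}

The essential point is that $\calL$ is a smooth function of the point of
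$X$ and of the independent variables $(\rho,z)$, in a full neighborhood of
$(\rho,z)=(0,0)$. Since $H^{s+1}$ is stable under composition with smooth
functions, the gradient of $\calE_\rho$,
\[
F(\rho,u):=P\,D_\rho^*\,\del_z\calL(\rho,D_\rho u),
\]
is a smooth map from a neighborhood of $(0,0)$ in $\R\times V^{s+2}$ to
$V^s$.

\begin{lemma}
If $\rho>0$ and $u\in V^{s+2}$ are small and $F(\rho,u)=0$, then
$S_\rho(w,\Phi)$ has mean curvature $H\equiv\frac{n-1}{m}\rho^{-1}$.
\label{le:crit}
\end{lemma}
{\bf Proof:} A variation $(\dot w,\dot\Phi)$ has normal speed
$\alpha(\dot G)/|\alpha|_x=(\rho\,\dot w+\la\nu,\dot\Phi\ra)/|\alpha|_x$.
The first variation formula and (\ref{eq:area}) give
\[
\int_Xh\,\big(\rho\,\dot w+\la\nu,\dot\Phi\ra\big)=0,\qquad
h:=(1+w)^{n-1}\mu(x)\Big(mH-\frac{n-1}{\rho}\Big),
\]
for all $(\dot w,\dot\Phi)\in V^\infty$, and so by density in $V^0$. Taking
$\dot\Phi=0$ shows that $h=\la\Psi,\theta\ra$ for a section $\Psi$ of $NK$.
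Taking $(\dot w,\dot\Phi)=(0,\Psi)$ then gives
\[
0=\int_X\la\Psi,\theta\ra\la\Psi,\nu\ra\ge
\Big(\frac1n-\sup|\nu-\theta|\Big)\int_X|\Psi|^2 .
\]
Hence $\Psi=0$ and $h=0$. \hfill $\Box$

\subsection{Expansion to second order}

Let $a_0:=\del_z^2\calL(0,0)$ and
$Q^0_\rho(u,u'):=\int_Xa_0(D_\rho u,D_\rho u')$.

\begin{proposition}
We have $F(0,0)=\del_\rho F(0,0)=0$, and for $u\in V^1$,
\begin{equation}
Q^0_\rho(u,u)=\int_X\Big(\rho^2|\nabla_Kw|^2+|\nabla_Sw|^2-(n-1)\,w^2\Big)
+\frac1n\int_X\la\frakJ\Phi,\Phi\ra .
\label{eq:model}
\end{equation}
\label{pr:exp}
\end{proposition}
{\bf Proof:} Write $\calO_3$ for terms of order at least three in
$(\rho,z)$. Since $x$ and $\alpha^T$ vanish at $(0,0)$, the term
$\la A_x\alpha^T,\alpha^T\ra$ in (\ref{eq:metric}) is $\calO_3$. Therefore
\[
|\alpha|_x^2=1+|\sigma|^2+|p+\la\Phi',\theta\ra|^2
+\gamma_{\Phi+\rho\theta}(\theta)+\calO_3 .
\]
Also
$(1+w)^{n-1}-\frac{n-1}{n}(1+w)^n=\frac1n-\frac{n-1}{2}w^2+\calO_3$. Thus
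(\ref{eq:lag}) becomes
\[
\begin{split}
2\calL={}&\frac2n+|\sigma|^2-(n-1)\,w^2+|p+\la\Phi',\theta\ra|^2
+\gamma_{\Phi+\rho\theta}(\theta)\\
&+2\mu_2(\Phi+\rho\theta)
-2(n-1)\int_0^1\mu_2(\Phi+\rho\,t\,\theta)\,t^{n-1}dt+\calO_3 .
\end{split}
\]
There is no linear term, so $F(0,0)=0$. The terms bilinear in $\rho$ and
$z$ involve only $\Phi$ and are odd in $\theta$. They integrate to zero
over each fibre, so $\del_\rho F(0,0)=0$.

Now put $z=D_\rho u$ in the terms quadratic in $z$. The cross term is
$2\rho\,\la\nabla_Kw,\nabla_K\la\Phi,\theta\ra\ra$. Its integral vanishes,
because $\Delta_K\la\Phi,\theta\ra$ is linear on each fibre and hence
orthogonal to $w$. The terms in $w$ alone give the first integral in
(\ref{eq:model}). The terms in $\Phi$ alone are
\[
|\la\nabla\Phi,\theta\ra|^2+\gamma_\Phi(\theta)+\frac2n\,\mu_2(\Phi).
\]
The average of a quadratic form over $S^{n-1}$ is $\frac1n$ times its
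trace. So the fibre average of this expression is $\frac1n$ times the
integrand on the right of (\ref{eq:jacobi}). \hfill $\Box$

\section{The approximate solution}

\begin{lemma}
There is a smooth curve $\rho\mapsto u_\rho\in V^\infty$, with
$u_\rho=\calO(\rho^2)$, such that $F(\rho,u_\rho)$ vanishes to infinite
order at $\rho=0$.
\label{le:formal}
\end{lemma}
{\bf Proof:} By (\ref{eq:model}) with $\rho=0$, the operator
$L_0:=\del_uF(0,0)$ is
\[
L_0(w,\Phi)=\Big(-\Delta_Sw-(n-1)\,w,\ \frac1n\,\frakJ\Phi\Big).
\]
It is a bijection of $V^\infty$. Indeed $\frakJ$ is elliptic and
invertible, while the first component commutes with $\Delta$ and has its
eigenvalues on $V^0$ outside $(-1,1)$.

Start from $u^{(1)}=0$, for which $F(\rho,u^{(1)})=\calO(\rho^2)$ by
Proposition~\ref{pr:exp}. Suppose that $u^{(j-1)}$ is a polynomial in
$\rho$ with coefficients in $V^\infty$, and that
$F(\rho,u^{(j-1)})=\rho^jb_j+\calO(\rho^{j+1})$. Then $b_j\in V^\infty$,
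and $u^{(j)}:=u^{(j-1)}-\rho^jL_0^{-1}b_j$ satisfies
$F(\rho,u^{(j)})=\calO(\rho^{j+1})$. This defines a formal power series.
By Borel's lemma it is the Taylor series of a smooth curve in the
Fr\'echet space $V^\infty$, namely
$u_\rho=-\sum_{j\ge2}\chi(\rho/\tau_j)\,\rho^jL_0^{-1}b_j$, where $\chi$ is
a cutoff function and $\tau_j\to0$ fast enough. \hfill $\Box$

\section{The spectrum of the linearized operator}

Let $a_\rho:=\del_z^2\calL(\rho,D_\rho u_\rho)$. The linearization of $F$
at $u_\rho$ and the Hessian of $\calE_\rho$ at $u_\rho$ are
\[
L_\rho=P\,D_\rho^*\,a_\rho\,D_\rho,\qquad
Q_\rho(u,u')=\int_Xa_\rho(D_\rho u,D_\rho u').
\]
Since $a_\rho$ is smooth up to $\rho=0$, and
$|\rho\,\del_\rho D_\rho u|\le|D_\rho u|$, the difference
$R_\rho:=Q_\rho-Q^0_\rho$ satisfies
\begin{equation}
|R_\rho(u,u')|+|\rho\,\del_\rho R_\rho(u,u')|\le
C\rho\,\|D_\rho u\|_{L^2}\,\|D_\rho u'\|_{L^2}.
\label{eq:rem}
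\end{equation}
Together with (\ref{eq:model}), this gives, for $u\in V^1$,
\begin{equation}
Q_\rho(u,u)\ge c\,\|D_\rho u\|_{L^2}^2-C\|u\|_0^2
\ge c\,\rho^2\|u\|_1^2-C\|u\|_0^2 .
\label{eq:garding}
\end{equation}

\subsection{Monotonicity with respect to $\rho$}

Write $w=w_0+w_1$, where $w_0$ is the fibre average of $w$. Write
$\Phi=\Phi_++\Phi_-$ according to the sign of the eigenvalues of $\frakJ$.
Define
\[
B(w,\Phi):=(w_1-w_0,\ \Phi_+-\Phi_-).
\]
This is a symmetric involution of $V^0$ which does not depend on $\rho$.
As $\Phi_-$ lies in a finite dimensional space of smooth sections, we have
$\|D_\rho Bu\|_{L^2}\le C\|D_\rho u\|_{L^2}$.

\begin{lemma}
For $\rho$ small and all $u\in V^1$,
\[
\rho\,(\del_\rho Q_\rho)(u,u)+Q_\rho(Bu,u)\ge c\,\|u\|_0^2 .
\]
\label{le:mono}
\end{lemma}
{\bf Proof:} The four components of $u$ are orthogonal for $Q_\rho^0$. With
$Q^0_\rho$ in place of $Q_\rho$, the left side is therefore
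\[
\begin{split}
&\int_X\Big(\rho^2|\nabla_Kw_0|^2+(n-1)\,w_0^2\Big)
+\int_X\Big(3\rho^2|\nabla_Kw_1|^2+|\nabla_Sw_1|^2-(n-1)\,w_1^2\Big)\\
&\qquad+\frac1n\int_X\la|\frakJ|\Phi,\Phi\ra .
\end{split}
\]
We have $\int|\nabla_Sw_1|^2\ge2n\int w_1^2$. Since $0$ is not an
eigenvalue of $\frakJ$, we also have
$\int\la|\frakJ|\Phi,\Phi\ra\ge c\int(|\nabla\Phi|^2+|\Phi|^2)$. So the sum
is at least $c\,\|D_\rho u\|_{L^2}^2$. By (\ref{eq:rem}), the contribution
of $R_\rho$ is at most $C\rho\,\|D_\rho u\|_{L^2}^2$ in absolute value.
\hfill $\Box$

\subsection{The spectral gap}

\begin{lemma}
Let $r>0$ be small and $0<\delta<1$. There is a finite union
$J\subset[r,2r]$ of closed intervals, of measure at most
$C\,r^{1-m}\delta$, such that
\[
\|u\|_0\le2\,\delta^{-1}\|L_\rho u\|_0
\qquad\mbox{for all }\rho\in[r,2r]\setminus J,\quad u\in V^2 .
\]
The constant $C$ is independent of $r$ and $\delta$.
\label{le:gap}
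\end{lemma}
{\bf Proof:} For $\rho\in[r,2r]$, let $U_\rho:=(\rho/r)^{B/2}$. This
operator multiplies $w_1,\Phi_+$ by $(\rho/r)^{1/2}$ and $w_0,\Phi_-$ by
$(\rho/r)^{-1/2}$, so $U_\rho^{\pm1}$ has norm at most $\sqrt2$ on $V^0$.
By (\ref{eq:garding}), the form $Q_\rho(U_\rho\,\cdot,U_\rho\,\cdot)$ is
closed and bounded below, with domain $V^1$. It thus has eigenvalues
$\lambda_1(\rho)\le\lambda_2(\rho)\le\dots$, and eigenvectors
$\phi_j\in V^1$ forming an orthonormal basis of $V^0$.

Fix $v\in V^1$ and put $u=U_\rho v$. Since
$\rho\,\del_\rho U_\rho=\frac12BU_\rho$, Lemma~\ref{le:mono} gives
\[
\rho\,\frac{d}{d\rho}\,Q_\rho(U_\rho v,U_\rho v)
=\rho\,(\del_\rho Q_\rho)(u,u)+Q_\rho(Bu,u)\ge c\,\|v\|_0^2 .
\]
Integrating and applying the min--max principle, we get, for every $j$,
\[
\lambda_j(\rho')-\lambda_j(\rho)\ge c\,\frac{\rho'-\rho}{r},
\qquad r\le\rho\le\rho'\le2r .
\]
So the set where $|\lambda_j|\le\delta$ lies in a closed interval of length
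at most $Cr\delta$. Next, by (\ref{eq:garding}) and Weyl's law for $\Delta$
on $X$,
\[
\lambda_j(\rho)\ge\lambda_j(r)\ge c\,r^2j^{2/m}-C ,
\]
so this set is empty unless $j\le Cr^{-m}$. Let $J$ be the union of the
intervals corresponding to the nonempty sets.

If $\rho\notin J$ and $u=U_\rho v\in V^2$, then
$\lambda_j\,(v,\phi_j)_{L^2}=(U_\rho L_\rho u,\phi_j)_{L^2}$ with
$|\lambda_j|>\delta$ for all $j$. Hence
$\delta\,\|v\|_0\le\|U_\rho L_\rho u\|_0$, and the estimate follows.
\hfill $\Box$

\subsection{The norm of the inverse}

Because of the projection $P$, the operator $L_\rho$ is not a differential
operator, so we include the usual energy argument.

\begin{proposition}
For $\rho\in[r,2r]\setminus J$, the operator $L_\rho:V^{s+2}\to V^s$ is
invertible, and its inverse has norm at most $C\,r^{-2s-4}\,\delta^{-1}$.
\label{pr:inv}
\end{proposition}
{\bf Proof:} Let $\Lambda:=(1-\Delta)^{(s+1)/2}$. As $s$ is odd, this is a
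differential operator of order $s+1$. It has scalar principal symbol and
preserves $V^\infty$. Its commutator with
$\tilde L:=D_\rho^*a_\rho D_\rho$ has order $s+2$, with coefficients
bounded independently of $\rho$. For $u\in V^\infty$ we therefore have
\[
\begin{split}
Q_\rho(\Lambda u,\Lambda u)
&=(L_\rho u,\Lambda^2u)_{L^2}+([\tilde L,\Lambda]u,\Lambda u)_{L^2}\\
&\le\big(\|L_\rho u\|_s+C\|u\|_{s+1}\big)\,\|u\|_{s+2}.
\end{split}
\]
Applying (\ref{eq:garding}) to $\Lambda u$ gives
$\|u\|_{s+2}\le C\rho^{-2}(\|L_\rho u\|_s+\|u\|_{s+1})$. Now use
$\|u\|_{s+1}\le\tau\|u\|_{s+2}+\tau^{-s-1}\|u\|_0$, with $\tau$ a small
multiple of $\rho^2$, to obtain
\begin{equation}
\|u\|_{s+2}\le C\rho^{-2s-4}\big(\|L_\rho u\|_s+\|u\|_0\big).
\label{eq:ell}
\end{equation}
By density this holds on $V^{s+2}$.

The same argument proves (\ref{eq:ell}) for each of the operators
$tL_\rho+(1-t)(1-\Delta)$, $0\le t\le1$. They therefore have closed range
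and finite dimensional kernel. The index is constant along a continuous
path of such operators \cite[IV.5.17]{Kato}, and
$1-\Delta:V^{s+2}\to V^s$ is invertible, so $L_\rho$ has index zero.
Lemma~\ref{le:gap} and (\ref{eq:ell}) give its injectivity and the stated
bound. \hfill $\Box$

\section{Existence of the constant mean curvature tubes}

\subsection{The fixed point argument}

For $r=2^{-l}$, with $l$ large, set
\[
\e:=e^{-1/r}+\sup_{0\le\rho\le2r}\Big(\|F(\rho,u_\rho)\|_s
+\Big\|\frac{d}{d\rho}F(\rho,u_\rho)\Big\|_s\Big),\qquad
\delta:=\e^{1/4}.
\]
By Lemma~\ref{le:formal}, both $\e$ and $\delta$ are $\calO(r^\infty)$.
Let $J_r$ be the corresponding set in Lemma~\ref{le:gap}, and let
$\beta:=C\,r^{-2s-4}\delta^{-1}\ge1$ be the bound in
Proposition~\ref{pr:inv}. Then
\[
|J_r|=\calO(r^\infty),\qquad \beta^2\e=\calO(r^\infty).
\]
Define $I$ to be the union of the sets $(r,2r)\setminus J_r$ over all large
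$l$. Each of them is a nonempty finite union of open intervals. So the
components $I_i$ of $I$ form a sequence tending to $0$, and (i) follows by
summing the $|J_r|$.

For $\rho\in(r,2r)\setminus J_r$, consider the map
\[
T(v):=v-L_\rho^{-1}F(\rho,u_\rho+v)
\]
on the closed ball of radius $3\beta\e$ in $V^{s+2}$. The second
derivatives of $F$ are bounded near $(0,0)$, so
\[
\|T(0)\|_{s+2}\le\beta\e,\qquad
\|dT(v)\|\le C\beta\,\|v\|_{s+2}\le C\beta^2\e\le\frac12 .
\]
Hence $T$ is a contraction of the ball, and its fixed point $v_\rho$
satisfies
\[
F(\rho,u_\rho+v_\rho)=0,\qquad
\|v_\rho\|_{s+2}\le2\beta\e=\calO(\rho^\infty).
\]
Put $(w,\Phi):=u_\rho+v_\rho$, which is $\calO(\rho^2)$ in $\calC^3$. By
Lemma~\ref{le:crit}, $S_\rho:=S_\rho(w,\Phi)$ has constant mean curvature
$\frac{n-1}{m}\rho^{-1}$, and it is smooth by elliptic regularity. This
proves the main assertion of Theorem~\ref{th:main}.

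\subsection{Properties of the solutions}

\noindent{\bf Proof of (ii):} If $K$ is embedded, then $\exp$ is a
diffeomorphism near the zero section, so $S_\rho$ is embedded. The operator
$\del_uF(\rho,u_\rho+v_\rho)=L_\rho(1-dT(v_\rho))$ has an inverse of norm
at most $2\beta$. By the implicit function theorem and the uniqueness of
the fixed point, $v_\rho$ is smooth in $\rho\in I_i$, and
\[
\|\del_\rho v_\rho\|_{s+2}\le2\beta\,\big(\e+C\|v_\rho\|_{s+2}\big)
\le C\beta^2\e=\calO(\rho^\infty).
\]
Consequently $\del_\rho G=\theta+\calO(\rho)$, and
$\alpha(\del_\rho G)>0$. The boundary of $\Omega$ thus moves outward with
positive normal speed as $\rho$ increases in $I_i$. So these regions are
strictly nested, and their boundaries form a foliation.

\medskip

\noindent{\bf Proof of (iii):} The Hessian of $\calE_\rho$ at
$u_\rho+v_\rho$ differs from $Q_\rho^0$ by at most
$C\rho\,\|D_\rho u\|_{L^2}^2$, as in (\ref{eq:rem}). By (\ref{eq:model}) it
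is negative definite on the pairs $(w_0,0)$, where $w_0$ ranges over the
span of the eigenfunctions of $-\Delta_K$ on $K$ with eigenvalue at most
$\frac{n-1}{2}\rho^{-2}$. By Weyl's law this space has dimension at least
$c\,\rho^{-k}$. At a critical point, the Hessian is $\rho^{1-n}$ times the
Jacobi form of $S_\rho$ evaluated on the normal speed. That speed is
$\rho\,w_0/|\alpha|_x$, which determines $w_0$, and the bound on the index
follows.

\medskip

\noindent{\bf Proof of (iv):} The first limit is immediate from
(\ref{eq:area}). For the second, dilate Fermi coordinates centered at a
point of $K$ by the factor $\rho^{-1}$. On compact sets, and uniformly in
the center, the metric $\rho^{-2}g$ converges smoothly to the Euclidean
metric. Since $w$ and $\Phi/\rho$ tend to $0$ in $\calC^2$, the
hypersurface $S_\rho$ converges in $\calC^2$ to $\R^k\times S^{n-1}$, for
which $|A|^2=n-1$. \hfill $\Box$

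\end{document}
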